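\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\T{{\mathcal T}}
\def\RR{{\mathbb R}}
\def\hh{{\mathfrak h}}
\def\e{\varepsilon}
\def\l{\lambda}
\def\dv{\operatorname{div}}
\def\Hess{\operatorname{Hess}}

\title{Local modular Hamiltonians and the shape of a region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jensen, Sorce and Speranza conjectured that, for a general spacetime region, the integral of the stress-energy tensor against a boost-like vector field over a Cauchy surface is the modular Hamiltonian of some state. We disprove this for the free scalar field in four or more spacetime dimensions. Whatever the Cauchy surface, the vector field and the improvement terms, the flow does not even act on the local von Neumann algebra unless the entangling surface is totally umbilic. In Minkowski spacetime this means a union of round spheres. For regions based on a hyperplane, we show that in four dimensions this condition is also sufficient for a local modular Hamiltonian to exist, and that in two and three dimensions no condition on the shape is needed. The states are constructed by thermal doubling, and their normality is derived from a comparison of Dirichlet integrals.
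\end{abstract}

\section{Introduction}
Modular theory attaches a dynamics to every faithful normal state of a von Neumann algebra. In the basic examples from Quantum Field Theory, its generator is an integral of the stress-energy tensor. This is so for the vacuum on a wedge \cite{BW}, and for the massless vacuum on a double cone \cite{HL,LM}. There the modular group moves the points of spacetime. Such behaviour is exceptional, because a geometric modular flow must be conformal \cite{Ke,So}.

Jensen, Sorce and Speranza \cite{JSS} proposed that a weaker property is general. Let $O$ be the domain of dependence of a bounded spacelike hypersurface $\Sigma$ with unit normal $n$. Let $\xi$ be a future directed vector field that vanishes on the entangling surface $\partial\Sigma$ and agrees there, to first order, with a boost of surface gravity $2\pi$. Their \emph{geometric modular flow conjecture} says that
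\begin{equation}\label{JSS}
\int_\Sigma T(\xi,n)
\end{equation}
is the modular Hamiltonian of some state on the local algebra $\A(O)$. The modular flow would then follow $\xi$ only at the instant $\Sigma$. Their construction of type II algebras and generalised entropy for general regions in semiclassical gravity rests on this conjecture.

Such states are known in two-dimensional conformal theories \cite{LMR,CCCM}. For the null boundary of a double cone, Satishchandran and Sorce \cite{SS} proved that the only local modular flow in the vacuum sector of the massless field is that of the vacuum. The spacelike conjecture is recorded as open in \cite{SS,R}. Older results of Helfer \cite{He} and of Torre and Varadarajan \cite{TV} show that evolution along a generic vector field is not unitarily implemented. This effect comes from the interior of the Cauchy surface, and it leaves room for a good choice of $\Sigma$ and $\xi$.

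We treat the free scalar field in $d+1$ dimensions. The argument has three parts.
\smallskip

\noindent
{\it Thermal doubling and the entropy of a wave.}
Ciolli, Longo and Ruzzi \cite{CLR} used the cutting projection of a standard subspace $H$ to define the entropy $S_k$ of any vector $k$, in $H$ or not. They identified $S_k$ with the relative entropy of a coherent state, and found that for a wedge it is a weighted energy of a classical wave. Their results give a similar formula for our states. Let $B\subset\RR^d$ be smooth and bounded, and consider on Cauchy data $(f,g)$ a positive form
\begin{equation}\label{static}
K(f,g)=\frac12\int_B\Big(\beta\,(g^2+|\nabla f|^2+m^2f^2)+Vf^2\Big)dx\ ,
\end{equation}
where $\beta>0$ in $B$, while $\beta=0$ and $|\nabla\beta|=2\pi$ on $\partial B$. The case $V=0$ is \eqref{JSS}. The usual thermal doubling \cite{AW,Kay} gives a standard subspace whose entropy form is $K$ (cf.\ \cite{BCD}). The problem is whether the corresponding state is normal on $\A(O)$.
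\smallskip

\noindent
{\it From Dirichlet integrals to normality.}
The formula for the cutting projection yields the sum rule
\[
\|k\|^2=\int_0^{1/2}\big(S_{\Delta^\theta k}+S_{i\Delta^\theta k}\big)d\theta\ .
\]
In our case this restates that the two-point function is a Dirichlet integral for the metric $\beta^2d\theta^2+dx^2$. Such metrics are familiar from Hartle--Hawking states \cite{Sa,G}. Ours is in general not smooth at $\partial B$, and the local quasi-equivalence of Hadamard states \cite{V} gives no control there. We compare it with the flat metric by an almost conformal map. The state turns out to be normal if $d\le2$, and also if $d=3$ and
\begin{equation}\label{cond}
\Hess\beta=-V\cdot 1\quad\text{on }\partial B\ .
\end{equation}

\noindent
{\it Waves near the entangling surface.}
On a wave of size $\e$ at distance $\e$ from $\partial\Sigma$, the flow differs from a boost at order $\e$. There is room for $\e^{1-d}$ such waves, so the squared changes of the vacuum covariance add up to $\e^{3-d}$. For $d\geq3$, normality therefore forces the change at order $\e$ to vanish. We compute it and find that $\partial\Sigma$ must be totally umbilic, whatever $\Sigma$, $\xi$ and the improvement terms are. With the canonical stress-energy tensor it must be totally geodesic. This also holds on any four-dimensional globally hyperbolic spacetime. The borderline at $d=3$ resembles the logarithmic terms found for squashed cones in \cite{FPS}.
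\smallskip

The parts fit together as follows.
\[
\begin{CD}
\boxed{\text{Weighted energy of a wave}} @>\text{thermal doubling}>> \boxed{\text{Standard subspace}}\\
@V\text{scaling}VV @VV\text{Dirichlet integral}V\\
\boxed{\text{Condition at the boundary}} @>\text{almost conformal map}>> \boxed{\text{Normal state}}
\end{CD}
\]
In particular, in four-dimensional Minkowski spacetime, a bounded region with smooth connected entangling surface has a local modular Hamiltonian exactly when it is a double cone.

\section{Entropy and quasi-equivalence}
Scalar products are antilinear in the first entry. We write $\lesssim$ for an inequality up to a constant factor, and $\asymp$ if it holds both ways.

\subsection{A sum rule for the entropy of a vector}
Let $H\subset\H$ be a standard subspace with modular operator $\Delta$ and conjugation $J$. Assume that $H$ is factorial, that is, $1$ is not an eigenvalue of $\Delta$. Let $E_\e$ be the spectral projection of $|\log\Delta|$ for $[\e,1/\e]$, and $\D_0=\bigcup_\e E_\e\H$. The cutting projection is the map $P_H:h+h'\mapsto h$, for $h\in H$ and $h'$ in the symplectic complement $H'$. By \cite[Thm.\ 2.2, Prop.\ 2.5]{CLR}, for $k\in\D_0$,
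\begin{gather}
P_Hk=(1+J\Delta^{1/2})(1-\Delta)^{-1}k\ ,\label{P}\\
S_k=-\Im(k,P_H\,i\log\Delta\,k)=-(P_Hk,\log\Delta\,P_Hk)\ ,\label{S}
\end{gather}
and $S_k=\lim_{\e\to0}S_{E_\e k}$ for every $k\in\H$.

\begin{lemma}\label{sum}
For $k\in\D_0$ we have $\|k\|^2=\int_0^{1/2}(S_{\Delta^\theta k}+S_{i\Delta^\theta k})\,d\theta$.
\end{lemma}
\begin{proof}
The contribution to $S_k$ of the antilinear term in \eqref{P} changes sign under $k\mapsto ik$. Hence $S_k+S_{ik}=2(k,(\Delta-1)^{-1}\log\Delta\,k)$. Now use $\int_0^{1/2}\l^{2\theta}d\theta=(\l-1)/(2\log\l)$.
\end{proof}

The vectors $\Delta^\theta k$ leave $H$ even if $k\in H$, so the general notion of entropy is needed here.

\subsection{Second quantisation}
Let $W(k)$ be the Weyl unitaries on the Fock space over $\H$, with vacuum expectation $\varphi(W(k))=e^{-\|k\|^2/2}$. The modular group of $\varphi$ on $R(H)=\{W(h):h\in H\}''$ maps $W(h)$ to $W(\Delta^{is}h)$. By \cite[Thm.\ 4.5]{CLR}, Araki's relative entropy on $R(H)$ satisfies
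\begin{equation}\label{coh}
S(\varphi\circ{\rm Ad}\,W(k)^*\,\|\,\varphi)=S_k\ ,\qquad k\in\H\ .
\end{equation}

Let $(\T,\sigma)$ be a real symplectic space. A \emph{covariance} is a scalar product $\mu$ on $\T$ such that the sesquilinear extension of $w=\mu+i\sigma$ to $\T_{\mathbb C}$ is positive. It defines the quasi-free state $W(\Phi)\mapsto e^{-\mu(\Phi,\Phi)/2}$ of the Weyl algebra. We call two covariances quasi-equivalent if the GNS representations of their states are. We use the following criterion; see \cite{L} for its relation to the cutting projection.

\begin{theorem}[Araki--Yamagami \cite{AY}]\label{AY}
Two covariances $\mu_0,\mu_1$ are quasi-equivalent if and only if
\begin{itemize}
\item[$(i)$] they define equivalent norms, and
\item[$(ii)$] $C_1^{1/2}-C_0^{1/2}$ is Hilbert--Schmidt, where $C_j$ is the operator representing $w_j$ on the completion $\K$ of $(\T_{\mathbb C},\mu_0)$.
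\end{itemize}
\end{theorem}

In that case $C_1-C_0$, which represents $\mu_1-\mu_0$, is Hilbert--Schmidt too. In the other direction we have an elementary test.

\begin{lemma}\label{test}
Assume $(i)$, and let $\mu_1-\mu_0=Z_0+Z_1$ with sesquilinear forms satisfying
\[
|Z_0(F,G)|\lesssim w_0(F,F)^{1/2}\,\|Y_0G\|\ ,\qquad |Z_1(F,G)|\lesssim\|Y_1F\|\,w_1(G,G)^{1/2}\ ,
\]
where $Y_0,Y_1$ are Hilbert--Schmidt operators from $\K$ to a Hilbert space. Then $(ii)$ holds.
\end{lemma}
\begin{proof}
The bounds give $C_1-C_0=C_0^{1/2}X_0+X_1C_1^{1/2}$ with $X_0,X_1$ Hilbert--Schmidt. For $\delta>0$ put $A_j=(C_j+\delta)^{1/2}$. Then $A_1-A_0$ is the unique bounded solution $X$ of $A_0X+XA_1=C_1-C_0$. On the Hilbert--Schmidt class, left multiplication $\mathsf L$ by $C_0$ and right multiplication $\mathsf R$ by $C_1$ are commuting positive operators. So
\[
A_1-A_0=\big(\sqrt{\mathsf L+\delta}+\sqrt{\mathsf R+\delta}\,\big)^{-1}\big(\sqrt{\mathsf L}\,X_0+\sqrt{\mathsf R}\,X_1\big)\ .
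\]
Thus $\|A_1-A_0\|_2\le\|X_0\|_2+\|X_1\|_2$, and we let $\delta\to0$.
\end{proof}

\section{Local Hamiltonians for Klein--Gordon waves}
We work on Minkowski spacetime $\RR^{d+1}$ with mass $m\geq0$, and $m>0$ if $d=1$. A \emph{wave} is a real smooth solution of $(\square+m^2)\Phi=0$ with compactly supported Cauchy data. On a smooth spacelike Cauchy surface $\tilde\Sigma$ with future unit normal $n$, the data are $f=\Phi$ and $g=\partial_n\Phi$. The symplectic form is
\[
\sigma(\Phi_1,\Phi_2)=\frac12\int_{\tilde\Sigma}(f_1g_2-g_1f_2)\ .
\]
In terms of the data at $x^0=0$ and of $\omega=(m^2-\nabla^2)^{1/2}$, the one-particle vector of $\Phi$ is
\[
[\Phi]_0=2^{-1/2}(\omega^{1/2}f+i\omega^{-1/2}g)\in L^2(\RR^d)\ ,
\]
and $([\Phi]_0,[\Psi]_0)=\mu_0(\Phi,\Psi)+i\sigma(\Phi,\Psi)$ defines the vacuum covariance $\mu_0$.

Let $\Sigma\subset\tilde\Sigma$ be open and relatively compact, with smooth boundary, and let $O$ be its domain of dependence. Let $\T(\Sigma)$ be the space of waves with data in $C_c^\infty(\Sigma)$. The algebra $\A(O)$ is generated by the unitaries $W(\Phi)=W([\Phi]_0)$, $\Phi\in\T(\Sigma)$. By the Reeh--Schlieder theorem, this is the GNS representation of $\mu_0|_{\T(\Sigma)}$.

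\subsection{The flow of a local Hamiltonian}
Let $\nu$ be the inward unit normal of $\partial\Sigma$ in $\tilde\Sigma$. Inertial coordinates are \emph{adapted} to $p\in\partial\Sigma$ if $p$ is the origin and $\partial_0=n$, $\partial_1=\nu$ at $p$. A smooth vector field $\xi$ near $\overline\Sigma$ is \emph{boost-like} if it is future timelike on $\Sigma$ and, in coordinates adapted to any $p\in\partial\Sigma$,
\[
\xi=\xi_0+O(|x|^2)\ ,\qquad \xi_0=2\pi(x^1\partial_0+x^0\partial_1)\ .
\]
This is condition (2.2) of \cite{JSS}, with surface gravity normalised to $2\pi$.

Write $\xi=Nn+X$ with $X$ tangent to $\Sigma$. A \emph{local Hamiltonian} is a form
\begin{equation}\label{K}
K(\Phi)=\int_\Sigma\Big(\frac N2\,(g^2+|\nabla f|^2+m^2f^2)+g\,Xf+\frac12Vf^2+cfg\Big)\ ,
\end{equation}
with $\xi$ boost-like, $V,c\in C^\infty(\overline\Sigma)$ real, and $c=0$ on $\partial\Sigma$. For $V=c=0$ this is \eqref{JSS} with the canonical stress-energy tensor. Improving the tensor adds terms of the last two kinds, with $c$ a multiple of the divergence of $\xi$ along $\Sigma$.

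For $\Phi\in\T(\Sigma)$ and any wave $\Psi$, the polarised form is $K(\Phi,\Psi)=\sigma(A\Phi,\Psi)$, where
\begin{equation}\label{A}
A(f,g)=\big(Ng+Xf+cf,\ \dv(N\nabla f)-(m^2N+V)f+\dv(gX)-cg\big)\ .
\end{equation}
After eliminating $g$, the equation $\dot\Phi=A\Phi$ is a wave equation on $\RR\times\Sigma$. Its propagation speed is at most $N+|X|\lesssim{\rm dist}(\cdot,\partial\Sigma)$, so no signal reaches $\partial\Sigma$ in finite time. It therefore defines a group $U_s$ of symplectic maps of $\T(\Sigma)$. The Heisenberg equations of $K$ are the same linear equations. Accordingly, we say that $K$ is the \emph{modular Hamiltonian} of a faithful normal state, or faithful normal semifinite weight, $\psi$ on $\A(O)$ if its modular group satisfies
\begin{equation}\label{mod}
\sigma^\psi_s(W(\Phi))=W(U_s\Phi)\ ,\qquad \Phi\in\T(\Sigma),\ s\in\RR\ .
\end{equation}

We call $K$ \emph{static} if $\Sigma=B$ lies in $x^0=0$ and $X=c=0$. These are the forms \eqref{static} with $\beta,V\in C^\infty(\overline B)$; given $\beta$, one may take $\xi=\beta\partial_0+x^0\nabla\beta$. Put
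\[
\ell(f)=\int_B\big(\beta|\nabla f|^2+(m^2\beta+V)|f|^2\big)dx=\int_B\bar f\,Lf\,dx\ ,\qquad f\in C_c^\infty(B)\ ,
\]
with $L=-\dv\beta\nabla+m^2\beta+V$. We call $K$ \emph{stable} if $\ell(f)\gtrsim\int_B\beta(|\nabla f|^2+|f|^2)$. This holds if $m>0$ and $V\geq0$, or if $V>0$ on $\overline B$. Integrating the normal derivative of $\beta^{1/2}|f|^2$ over a collar of $\partial B$, with a cutoff, gives the Hardy inequality
\begin{equation}\label{Hardy}
\int_B\beta^{-1/2}|f|^2\lesssim\int_B\beta\,(|\nabla f|^2+|f|^2)\ .
\end{equation}

\subsection{The thermal standard subspace and its entropy}
Let $K$ be static and stable. On $\hh=L^2(B,\beta^{-1}dx)$, let $\Omega^2$ be the Friedrichs extension of $\beta L$, so that $\|\Omega f\|^2=\ell(f)$. By stability, $\Omega\geq0$ is injective and $C_c^\infty(B)\subset{\rm Dom}(\Omega^{-1})$. Since the wave equation of $\Omega^2$ preserves compact supports, $C_c^\infty(B)$ is a core for every positive power of $\Omega$ \cite{Ch}. For $\Phi\in\T(B)$ set
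\begin{equation}\label{z}
z_\Phi=2^{-1/2}(\Omega^{1/2}f+i\Omega^{-1/2}\beta g)\ .
\end{equation}
Then $\Im(z_\Phi,z_\Psi)=\sigma(\Phi,\Psi)$, $z_{A\Phi}=-i\Omega z_\Phi$ and $\|\Omega^{1/2}z_\Phi\|^2=K(\Phi)$.

On $\H_1=\hh\oplus\hh$ put $\Delta=e^{-\Omega}\oplus e^{\Omega}$ and $J(k_+\oplus k_-)=\bar k_-\oplus\bar k_+$. These are the modular data of the factorial standard subspace
\[
H_1=\ker(1-J\Delta^{1/2})=\{h\oplus e^{-\Omega/2}\bar h:h\in\hh\}\ .
\]
With $b_+=(1-e^{-\Omega})^{-1/2}$ and $b_-=e^{-\Omega/2}b_+$, define
\[
[\Phi]_1=b_+z_\Phi\oplus b_-\bar z_\Phi\in H_1\ ,\qquad \mu_1(\Phi,\Psi)=\Re([\Phi]_1,[\Psi]_1)\ .
\]
For $k=k_+\oplus k_-\in\D_0$, formulas \eqref{P}, \eqref{S} and $b_+^2-b_-^2=1$ give
\begin{equation}\label{cut}
P_{H_1}k=b_+z_k\oplus b_-\bar z_k\ ,\qquad S_k=\|\Omega^{1/2}z_k\|^2\ ,\qquad z_k=b_+k_+-b_-\bar k_-\ .
\end{equation}

\begin{proposition}\label{H1}
$(a)$ The map $\Phi\mapsto[\Phi]_1$ is symplectic with dense range in $H_1$, and $\Delta^{is}[\Phi]_1=[U_s\Phi]_1$.

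$(b)$ Let $\Phi$ be any wave. If $k\in\H_1$ satisfies $\Im([\Psi]_1,k)=\sigma(\Psi,\Phi)$ for all $\Psi\in\T(B)$, then $S_k=K(\Phi)$.
\end{proposition}
\begin{proof}
$(a)$: Only density needs a proof. For $\Psi=(f,Lf')$ we have $\sqrt2z_\Psi=\Omega^{1/2}f+i\Omega^{3/2}f'$. The operators $b_+\Omega^{1/2}$ and $b_+\Omega^{3/2}$ are injective, real, polynomially bounded functions of $\Omega$. By the core property, the vectors $b_+z_\Psi$ are dense in $\hh$. In the same way, the vectors $\Omega^{1/2}z_\Psi$ are dense in ${\rm Dom}(\Omega^{1/2})$ for the graph norm.

$(b)$: For any $k$, the expression $\Omega^{1/2}z_k$ defines an element of the dual of ${\rm Dom}(\Omega^{1/2})$. By \eqref{cut}, $S_k$ is its squared norm in $\hh$, possibly infinite. For $\Psi\in\T(B)$,
\[
\Re(\Omega^{1/2}z_\Psi,\Omega^{1/2}z_k)=\Im([A\Psi]_1,k)=K(\Psi,\Phi)\ .
\]
Hence $S_k^{1/2}=\sup\{K(\Psi,\Phi):K(\Psi)\le1\}$. Logarithmic cutoffs at $\partial B$ approximate $\Phi|_B$ in the norm $K^{1/2}$ by elements of $\T(B)$, so the supremum is $K(\Phi)^{1/2}$.
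\end{proof}

\section{Comparison with the vacuum}\label{comp}
In this section $K$ is static and stable, and \emph{either $d\le2$, or $d=3$ and \eqref{cond} holds}. We show that $\mu_0$ and $\mu_1$ are quasi-equivalent on $\T(B)$. The letters $F=(f,g)$ and $G=(f',g')$ denote complex data in $C_c^\infty(B)$. We extend $[\,\cdot\,]_j$ complex linearly, so that $w_j(F,G)=([F]_j,[G]_j)$.

\subsection{Two-point functions as Dirichlet integrals}
Put $\rho=\beta/2\pi$ and $\alpha=2\pi\theta$. Let $M$ be obtained from $(\RR/2\pi\mathbb Z)\times\overline B$ by collapsing the circle over each point of $\partial B$. It is a closed manifold. Near the \emph{edge} $\partial B$ we use the coordinates $(\rho\cos\alpha,\rho\sin\alpha,y)$, with $y\in\partial B$ the point nearest to $x$. Since $|\nabla\rho|=1$ on $\partial B$, the metric
\[
\mathsf g=\rho^2d\alpha^2+dx^2
\]
extends continuously to $M$. Integrals over $M$ refer to its volume $\rho\,d\alpha\,dx$. The half $M^+=\{0<\alpha<\pi\}$ is bounded by $B=\{\alpha=0\}$, by $B'=\{\alpha=\pi\}$ and by the edge. Set
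\[
\mathcal E_1(v)=\frac12\int_{M^+}\Big(|dv|^2+\big(m^2+V/\beta\big)|v|^2\Big)\ ,\qquad |v|_*^2=|dv|^2+\rho^{-3/2}|v|^2\ .
\]
The edge has codimension two, so smooth functions vanishing near it are dense in $H^1(M^+)$. Stability and \eqref{Hardy} then give
\begin{equation}\label{norms}
\mathcal E_1(v)\asymp\int_{M^+}|v|_*^2\asymp\|v\|^2_{H^1(M^+)}\ .
\end{equation}

For $k\in\D_0$, let $f_k=\sqrt2\,\Omega^{-1/2}\Re z_k$ be the first Cauchy datum of $P_{H_1}k$, and put
\[
v[k](\theta)=f_{\Delta^\theta k}-if_{i\Delta^\theta k}=\sqrt2\,\Omega^{-1/2}\big(b_+e^{-\theta\Omega}k_+-b_-e^{\theta\Omega}k_-\big)\ .
\]
By \eqref{cut} and the parallelogram law,
\[
S_{\Delta^\theta k}+S_{i\Delta^\theta k}=\tfrac12\big(\|\partial_\theta v[k]\|^2+\|\Omega v[k]\|^2\big)\ .
\]
So Lemma \ref{sum} says that $\mathcal E_1(v[k])=\|k\|^2$, and $k\mapsto v[k]$ extends to an isometry of $\H_1$ into $(H^1(M^+),\mathcal E_1)$. The image of $[F]_1$ is $v_F=v^D_f+iv^N_g$, where
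\[
v^D_f=\frac{\sinh((\frac12-\theta)\Omega)}{\sinh(\Omega/2)}\,f\ ,\qquad
v^N_g=\frac{\cosh((\frac12-\theta)\Omega)}{\Omega\sinh(\Omega/2)}\,\beta g\ ,
\]
understood as limits in $H^1(M^+)$ of spectral cutoffs.

For the vacuum we use the Euclidean half-space $\{(\tau,x):\tau>0\}$ and
\[
\mathcal E_0(u)=\frac12\int_{\tau>0}\big(|du|^2+m^2|u|^2\big)\ ,\qquad u_F=u^D_f+iu^N_g=e^{-\tau\omega}f+ie^{-\tau\omega}\omega^{-1}g\ .
\]
The domain of $\mathcal E_0$ is the completion of the test functions on the closed half-space. It embeds continuously in $H^1$ of each bounded part, by Sobolev's inequality if $m=0$.

\begin{lemma}\label{DN}
We have $w_1(F,F)=\mathcal E_1(v_F)$ and $\mu_1(F,G)=\mathcal E_1(v^D_f,v^D_{f'})+\mathcal E_1(v^N_g,v^N_{g'})$. Moreover:
\begin{itemize}
\item[$(a)$] $v^D_f$ has trace $f$ on $B$ and $0$ on the rest of the boundary, and $\mathcal E_1(h,v^D_f)$ depends only on the trace of $h$;
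\item[$(b)$] $\mathcal E_1(h,v^N_g)=\frac12\int_B\bar h\,g\,dx$ for all $h$.
\end{itemize}
The same statements hold for $w_0$, $\mu_0$, $\mathcal E_0$ and $u$.
\end{lemma}
\begin{proof}
The first identity was shown above, and for the vacuum it follows by integrating $e^{-2\tau\omega}$. For real data, $[(f,0)]_j$ is real and $[(0,g)]_j$ is imaginary, so $\mu_j$ has no mixed terms. Both $v^D_f$ and $v^N_g$ solve $\partial_\theta^2v=\Omega^2v$. The derivative $\partial_\theta v^N_g$ equals $-\beta g$ at $\theta=0$ and vanishes at $\theta=\frac12$. Integration by parts in $\theta$ gives $(b)$ for smooth $h$ vanishing near the edge, hence for all $h$. It also shows that $v^D_f$ is orthogonal to $C_c^\infty(M^+)$, whose closure is the space of functions with zero trace. This gives $(a)$. The vacuum case is the same, with $\partial_\tau^2u=\omega^2u$.
\end{proof}

\subsection{An almost conformal map}
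Set $\gamma=1-\cos\alpha$, $q=-V/2\pi$, $t=q\rho\gamma$ and $a=e^{-t}$. Define $\phi:M\to\RR^{d+1}$ by
\[
\phi(\alpha,x)=(0,x)+\rho\,a\,\zeta\ ,\qquad \zeta=(\sin\alpha,-\gamma\nabla\rho)\ .
\]
This imitates the conformal rotation of Euclidean space about a round sphere. Let $j=1$ if $d\le2$, and $j=2$ if $d=3$.

\begin{lemma}\label{map}
$(a)$ $\phi^*(d\tau^2+dx^2)=a^2\big(\mathsf g+O(\gamma\rho^j)\big)$, with the error measured by $\mathsf g$.

$(b)$ For small $\delta$, $\phi$ is a $C^1$ diffeomorphism of $M_{2\delta}=\{\gamma\rho<2\delta\}$ onto a neighbourhood of $\overline B$, and is the identity on $\overline B$. Within these neighbourhoods, $M^+$ corresponds to $\{\tau>0\}$ and $B'$ to $\{\tau=0\}\setminus\overline B$.
\end{lemma}
\begin{proof}
$(a)$: Write $\equiv$ for equality up to $O(\gamma\rho^j)$. Then $t^2\equiv\rho t\equiv0$, and
\[
\gamma\rho\Hess\rho\equiv t\cdot1\ ,\qquad \gamma|\nabla\rho|^2\equiv\gamma+2t\ .
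\]
For $j=1$ this is clear. For $j=2$, condition \eqref{cond} says that $\Hess\rho=q\cdot1$ on $\partial B$, and then $|\nabla\rho|^2-1-2q\rho$ vanishes on $\partial B$ together with its gradient.

Let $e_i$ be the spatial basis vectors, $\rho_i=\partial_i\rho$ and $\zeta'=\partial_\alpha\zeta$. Differentiating,
\[
a^{-1}\partial_i\phi\equiv e_i+(1-t)\rho_i\zeta\ ,\qquad (a\rho)^{-1}\partial_\alpha\phi=\zeta'-q\rho\sin\alpha\;\zeta\ .
\]
We have $\zeta\cdot e_i=-\gamma\rho_i$ and $\zeta'\cdot e_i=-\rho_i\sin\alpha$. Since $\sin^2\alpha=\gamma(2-\gamma)$, also
\[
|\zeta|^2\equiv2\gamma(1+t)\ ,\qquad \zeta\cdot\zeta'\equiv(1+2t)\sin\alpha\ ,\qquad |\zeta'|^2\equiv1+2q\rho\sin^2\alpha\ .
\]
So the scalar products of the $d+1$ normalised derivatives are
\begin{align*}
(i,l):&\quad \delta_{il}-2\gamma(1-t)\rho_i\rho_l+2\gamma(1-t)^2(1+t)\rho_i\rho_l\equiv\delta_{il}\ ,\\
(\alpha,i):&\quad \rho_i\sin\alpha\,\big(-1+(1-t)(1+2t)+t-2t\big)\equiv0\ ,\\
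(\alpha,\alpha):&\quad 1+2q\rho\sin^2\alpha-2q\rho(1+2t)\sin^2\alpha\equiv1\ .
\end{align*}

$(b)$: Near the edge, $\phi=(\rho\sin\alpha,\ y+\rho\cos\alpha\;\nu(y))+\rho^2r$, with $r$ smooth in $(\rho,\alpha,y)$. The last term is $C^1$ on $M$, with zero differential at the edge. Thus $\phi$ is $C^1$, is the identity on the compact set $\overline B$, and has invertible differential there. It is therefore a diffeomorphism near $\overline B$. The sets $M_\delta$ form a neighbourhood base of $\overline B$. The last claim follows from injectivity and $\tau=\rho a\sin\alpha$.
\end{proof}

Fix a real $\chi\in C_c^\infty(M_\delta)$ equal to $1$ near $\overline B$, and put $\tilde u=a\cdot(u\circ\phi)$. The operators
\[
\Pi u=\chi\tilde u\ ,\qquad \Pi'v=(\chi a^{-1}v)\circ\phi^{-1}
\]
are bounded between the domains of $\mathcal E_0$ and $\mathcal E_1$. They preserve the trace on $B$, and they preserve the vanishing of the trace off $B$. By \eqref{norms}, with a larger cutoff, we also have
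\begin{equation}\label{ut}
\int_{M^+\cap M_\delta}|\tilde u|_*^2\lesssim\mathcal E_0(u)\ .
\end{equation}

\begin{lemma}\label{Z}
The form $Z(u,v)=\mathcal E_1(\Pi u,v)-\mathcal E_0(u,\Pi'v)$ satisfies
\[
|Z(u,v)|\lesssim\int_{M^+\cap\,{\rm supp}\,\chi}\gamma\rho^{d/2}\,|\tilde u|_*\,|v|_*\ .
\]
\end{lemma}
\begin{proof}
By density, we may assume that $v$ is smooth and vanishes near the edge. Call a term negligible if it obeys the stated bound. This includes integrands of size $\gamma\rho^j|\tilde u|_*|v|_*$, because $j\geq d/2$. It also includes those of size $\gamma|\tilde u||v|$, because $d\le3$.

Put $h=\chi v$. We have $a^{d-1}=a^2(1+O(\gamma\rho^j))$ in all cases. By Lemma \ref{map}, up to negligible terms,
\begin{align*}
2\mathcal E_0(u,\Pi'v)&=\int_{M^+}\Big(a^2\,d(a^{-1}\overline{\tilde u})\cdot d(a^{-1}h)+m^2\,\overline{\tilde u}h\Big)\\
&=\int_{M^+}\Big(d\overline{\tilde u}\cdot dh+\big(m^2-\nabla_{\mathsf g}^2t+|dt|^2\big)\overline{\tilde u}h\Big)\ .
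\end{align*}
The integration by parts has no boundary term, since $\partial_\alpha t=0$ at $\alpha=0,\pi$. Now $|dt|^2=O(\gamma)$ and
\[
-\nabla_{\mathsf g}^2t=-\rho^{-2}\partial_\alpha^2t-\rho^{-1}\dv(\rho\nabla t)=\frac V\beta\big(\cos\alpha+\gamma|\nabla\rho|^2\big)+O(\gamma)=\frac V\beta+O(\gamma)\ .
\]
So $\mathcal E_0(u,\Pi'v)-\mathcal E_1(\tilde u,\chi v)$ is negligible. Finally, the integrand of $\mathcal E_1(\chi\tilde u,v)-\mathcal E_1(\tilde u,\chi v)$ is $O(|\tilde u|_*|v|_*)$ and is supported in ${\rm supp}\,d\chi$, where $\gamma$ and $\rho$ are bounded below.
\end{proof}

\subsection{The Hilbert--Schmidt estimate}
\begin{proposition}\label{qe}
The covariances $\mu_0$ and $\mu_1$ on $\T(B)$ are quasi-equivalent.
\end{proposition}
\begin{proof}
By Lemma \ref{DN} and the trace properties of $\Pi$ and $\Pi'$,
\begin{align*}
\mathcal E_1(\Pi u^D_f,v^D_{f'})&=\mathcal E_1(v^D_f,v^D_{f'})\ ,& \mathcal E_0(u^D_f,\Pi'v^D_{f'})&=\mathcal E_0(u^D_f,u^D_{f'})\ ,\\
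\mathcal E_1(\Pi u^N_g,v^N_{g'})&=\mathcal E_0(u^N_g,u^N_{g'})\ ,& \mathcal E_0(u^N_g,\Pi'v^N_{g'})&=\mathcal E_1(v^N_g,v^N_{g'})\ .
\end{align*}
Taking $G=F$ and applying the Cauchy--Schwarz inequality, we get $\mu_0\asymp\mu_1$. With $\check F=(f,-g)$, the same identities give
\begin{equation}\label{split}
2(\mu_1-\mu_0)(F,G)=Z(u_F,v_{\check G})+Z(u_{\check F},v_G)\ ,
\end{equation}
because the mixed terms cancel in the sum.

We next show that, at every point of $M^+\cap{\rm supp}\,\chi$,
\begin{equation}\label{point}
|v_F|_*^2+|\tilde u_F|_*^2\lesssim(\alpha\rho)^{-d-1}\mu_0(F,F)\ .
\end{equation}
Extend $v^D_f$ by odd reflection across $B'$, and $v^N_g$ by even reflection. Then $v_F$ solves $(-\nabla_{\mathsf g}^2+m^2+V/\beta)v=0$ on $M\setminus\overline B$, and the integral of $|v_F|_*^2$ over this set is $\lesssim\mu_1(F,F)$. Around the given point take a ball whose radius $r$ is a small fixed multiple of $\alpha\rho$. It misses $\overline B$, and $\rho$ varies on it by a bounded factor. Rescaled to the unit ball, the equation is uniformly elliptic with uniformly smooth coefficients, and its potential is $O(r^2/\rho)$. Apply the interior estimates to $v_F$, and to $v_F$ minus its mean together with Poincar\'e's inequality. At the centre, they give
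\[
|v_F|^2\lesssim r^{-d-1}\int_{\rm ball}|v_F|^2\ ,\qquad |dv_F|^2\lesssim r^{-d-1}\int_{\rm ball}\big(|dv_F|^2+|v_F|^2\big)\ .
\]
This proves \eqref{point} for $v_F$. Likewise $u_F$ extends by reflection to a solution of $(m^2-\nabla^2)u=0$ on $\RR^{d+1}\setminus\overline B$. Since $\phi$ is bi-Lipschitz on $M_\delta$, the same argument and \eqref{ut} prove \eqref{point} for $\tilde u_F$.

Define maps into vector valued $L^2(M^+\cap{\rm supp}\,\chi)$ by
\[
Y_0F=\gamma\rho^{d/2}\big(dv_{\check F},\,\rho^{-3/4}v_{\check F}\big)\ ,\qquad Y_1F=\gamma\rho^{d/2}\big(d\tilde u_{\check F},\,\rho^{-3/4}\tilde u_{\check F}\big)\ .
\]
Their squared Hilbert--Schmidt norms on $\K$ are the integrals of the squared norms of the evaluation functionals. By \eqref{point}, these are bounded by a multiple of
\[
\int_0^\pi\!\!\int_B\gamma^2\rho^d(\alpha\rho)^{-d-1}\rho\,dx\,d\alpha\lesssim\int_0^\pi\alpha^{3-d}d\alpha<\infty\ .
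\]
By Lemmas \ref{DN} and \ref{Z}, together with \eqref{norms} and \eqref{ut}, the two terms in \eqref{split} satisfy the hypotheses of Lemma \ref{test}. Theorem \ref{AY} concludes the proof.
\end{proof}

\section{Waves near the entangling surface}\label{obs}
In this section $d\geq3$ and $K$ is any local Hamiltonian \eqref{K}. We study the change of the vacuum covariance under its flow,
\[
\mathfrak b_s(\Phi,\Psi)=\mu_0(U_s\Phi,U_s\Psi)-\mu_0(\Phi,\Psi)\ ,\qquad\Phi,\Psi\in\T(\Sigma)\ .
\]

\subsection{The scaling limit}
As in \cite{F}, we magnify a neighbourhood of a boundary point, but we keep the first correction to the boost. Fix $p_0\in\partial\Sigma$. For $p\in\partial\Sigma$ near $p_0$, choose adapted coordinates $(x^0,\mathbf x)$ depending smoothly on $p$, and use $\mathbf x$ as a chart of $\tilde\Sigma$. Let $\mathcal F$ be the space of real pairs $F=(f,g)$ of test functions on the half-space $\{y^1>0\}$. For $\l=(p,\e)$ with $\e$ small, set
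\[
F_\l=\big(\e^{(1-d)/2}f(\mathbf x/\e),\ \e^{-(1+d)/2}g(\mathbf x/\e)\big)\in\T(\Sigma)\ .
\]
Let $\mu^*$ and $U^*_s$ be the massless vacuum covariance and the massless flow of $\xi_0$, for data in $\mathcal F$ on the flat surface $y^0=0$. Write $N_2\partial_0+X_2$ for the restriction to $y^0=0$ of the quadratic Taylor term of $\xi$ at $p_0$, and $c_1$ for the linear Taylor term of $c$. Let $A_1$ be the flat massless operator \eqref{A} with coefficients $N_2,X_2,V(p_0),c_1$, and put
\[
D(F,G)=\mu^*(A_1F,G)+\mu^*(F,A_1G)\ .
\]

\begin{lemma}\label{scal}
For $F,G\in\mathcal F$ and $s\in\RR$,
\[
\lim_{\l\to(p_0,0)}\e^{-1}\mathfrak b_s(F_\l,G_\l)=\int_0^sD(U^*_rF,U^*_rG)\,dr\ .
\]
\end{lemma}
\begin{proof}
Pass to the coordinates $y=x/\e$. The mass becomes $\e m$, and the coefficients become $\e^{-1}\xi(\e y)$, $\e V(\e y)$ and $c(\e y)$. Denote the rescaled covariance, generator and flow by $\mu^\l$, $A^\l$ and $U^\l_s$.

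On compact sets, the surface converges smoothly to $y^0=0$ and the coefficients to $(\xi_0,0,0)$. Solutions of wave equations depend continuously on the coefficients, so $U^\l_rF\to U^*_rF$ in $C_c^\infty$, uniformly for bounded $r$. If $F^\l\to F$ in $C_c^\infty$, the data on $y^0=0$ of the corresponding waves converge to $F$ as well. Dominated convergence in Fourier space then gives $\mu^\l(F^\l,G^\l)\to\mu^*(F,G)$.

Since \eqref{A} is linear in $(\xi,V,c)$, we have $A^\l=A_0^\l+\e A_1^\l$. Here $A^\l_0$ is the operator of $(\xi_0,0,0)$ on the rescaled surface, and the coefficients of $A^\l_1$ converge smoothly to those of $A_1$. As $\xi_0$ is a Killing field, $A_0^\l$ maps the data of a wave $\Phi$ to those of the wave $\xi_0\Phi$. Lorentz invariance of the vacuum gives
\begin{equation}\label{inv}
\mu^\l(A^\l_0F,G)+\mu^\l(F,A_0^\l G)=0\ .
\end{equation}
Hence $\e^{-1}\frac{d}{dr}\mu^\l(U^\l_rF,U^\l_rG)\to D(U^*_rF,U^*_rG)$ uniformly for bounded $r$, and we integrate.
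\end{proof}

Let $\mathcal F_0\subset\mathcal F$ consist of the pairs in which $g$ is the divergence of a test vector field on the half-space.

\begin{lemma}\label{Dzero}
If every $\mathfrak b_s$ is a Hilbert--Schmidt form with respect to $\mu_0$, then $D=0$ on $\mathcal F_0\times\mathcal F_0$.
\end{lemma}
\begin{proof}
Suppose that $D(F,G)\ne0$. Fix $s$ so small that the integral in Lemma \ref{scal} is not zero. Then $|\mathfrak b_s(F_\l,G_\l)|\gtrsim\e$ for all small $\e$ and all $p$ in a fixed neighbourhood of $p_0$. In that neighbourhood choose a set $I_\e\subset\partial\Sigma$ of $\asymp\e^{1-d}$ points, spaced so that the packets at different points have disjoint supports. Then
\begin{equation}\label{low}
\sum_{p\in I_\e}|\mathfrak b_s(F_{p,\e},G_{p,\e})|^2\gtrsim\e^{3-d}\geq1\ .
\end{equation}

Let $\mathcal S$ be the completion of $\T(\Sigma)$ in the Sobolev norm $H^{1/2}\oplus H^{-1/2}$ of the data. The Cauchy problem is well posed in this norm and the supports stay in a fixed compact set, so $\mu_0\lesssim\|\cdot\|_{\mathcal S}^2$. Therefore $\mathfrak b_s$ is represented by a Hilbert--Schmidt operator $\mathfrak B$ on $\mathcal S$.

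Define $R^F_\e:\ell^2(I_\e)\to\mathcal S$ by $R^F_\e\mathbf a=\sum_pa_pF_{p,\e}$. The supports are disjoint and $g$ is a divergence, so
\[
\|R^F_\e\mathbf a\|_{H^1\oplus L^2}\lesssim\e^{-1/2}\|\mathbf a\|\ ,\qquad \|R^F_\e\mathbf a\|_{L^2\oplus H^{-1}}\lesssim\e^{1/2}\|\mathbf a\|\ .
\]
By interpolation, the $R^F_\e$ are uniformly bounded, and so are the $R^G_\e$. The functionals that are continuous for $L^2\oplus H^{-1}$ are dense in the dual of $\mathcal S$, so the second bound shows that $(R^F_\e)^*\to0$ strongly. Hence $\|(R^F_\e)^*\mathfrak BR^G_\e\|_2\to0$. The diagonal entries of this matrix are the numbers $\mathfrak b_s(F_{p,\e},G_{p,\e})$, which contradicts \eqref{low}.
\end{proof}

\subsection{The second fundamental form}
Let ${\rm II}$ be the normal valued second fundamental form of $\partial\Sigma$ in spacetime.

\begin{proposition}\label{umb}
If every $\mathfrak b_s$ is Hilbert--Schmidt with respect to $\mu_0$, then
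\begin{equation}\label{II}
{\rm II}(Y,Y)=\frac{|Y|^2}{\pi(d-1)}\big(V\nu+(\partial_\nu c)\,n\big)
\end{equation}
for all $Y$ tangent to $\partial\Sigma$. If $K$ is static, then moreover $\Hess\beta=-\frac{2V}{d-1}\cdot1$ on $\partial B$.
\end{proposition}
\begin{proof}
We apply Lemma \ref{Dzero} at an arbitrary $p_0$. In this proof $\omega=|\nabla|$.

First take $F=(f,0)$ and $G=(0,\omega^4h)$, with $f,h$ test functions on the half-space. Then
\[
0=2D(F,G)=\big(f,\ (\omega N_2\omega+\dv N_2\nabla-V(p_0))\,\omega^3h\big)\ .
\]
Write $N_2(\mathbf y)=\frac12Q(\mathbf y,\mathbf y)$. We have
\[
-\dv N_2\nabla=\tfrac12\{\omega^2,N_2\}+\tfrac12{\rm tr}\,Q\ ,\qquad \omega N_2\omega=\tfrac12\{\omega^2,N_2\}-\tfrac12[\omega,[\omega,N_2]]\ .
\]
In Fourier space $N_2=-\frac12Q(\partial_{\mathbf k},\partial_{\mathbf k})$ and $|\mathbf k|^3\hat h$ is $C^2$. So the double commutator acts as multiplication by $-Q(\mathbf k,\mathbf k)/|\mathbf k|^2$, and the operator in brackets is the multiplier
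\[
\frac{Q(\mathbf k,\mathbf k)}{2|\mathbf k|^2}-\frac12{\rm tr}\,Q-V(p_0)\ .
\]
Any two test functions can be translated together into the half-space, so this multiplier vanishes. Thus
\begin{equation}\label{Q}
Q=-\frac{2V(p_0)}{d-1}\cdot1\ .
\end{equation}
In the static case $Q=\Hess\beta(p_0)$, which proves the last claim.

Next take $F=(f,0)$ and $G=(f',0)$ with disjoint supports. Then
\[
((X_2+c_1)f,\omega f')+(f,\omega(X_2+c_1)f')=0\ .
\]
Off the diagonal, the kernel of $\omega$ is a non-zero multiple of $|\mathbf y-\mathbf y'|^{-d-1}$. Integrating by parts, we obtain
\[
(d+1)\,\frac{(X_2(\mathbf y)-X_2(\mathbf y'))\cdot(\mathbf y-\mathbf y')}{|\mathbf y-\mathbf y'|^2}=(\dv X_2-c_1)(\mathbf y)+(\dv X_2-c_1)(\mathbf y')\ .
\]
Letting $\mathbf y'\to\mathbf y$ from all directions gives $\partial_iX_2^l+\partial_lX_2^i=2\kappa\delta_{il}$, where $(d+1)\kappa=2(d\kappa-c_1)$, that is $\kappa=2c_1/(d-1)$. These are polynomial identities, so they hold on $\RR^d$. Differentiating and permuting indices, we find
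\begin{equation}\label{X}
\partial_i\partial_lX^1_2=-\delta_{il}\,\partial_1\kappa\ ,\qquad i,l\geq2\ .
\end{equation}

Finally, parametrise $\partial\Sigma$ near $p_0$ by $Y=(x^2,\dots,x^d)$. To second order, $x^0=\frac12{\rm II}^0(Y,Y)$ and $x^1=\frac12{\rm II}^1(Y,Y)$. The vanishing of $\xi$ on $\partial\Sigma$ gives
\[
\pi\,{\rm II}^1(Y,Y)+N_2(0,Y)=0\ ,\qquad\pi\,{\rm II}^0(Y,Y)+X_2^1(0,Y)=0\ .
\]
Together with \eqref{Q} and \eqref{X}, this is \eqref{II}.
\end{proof}

\section{Local modular Hamiltonians in free QFT}
We now return to the algebra $\A(O)$, beginning with the negative result.

\begin{theorem}\label{nogo}
Let $d\geq3$ and let $K$ be a local Hamiltonian. Suppose that, for every $s$, the map $W(\Phi)\mapsto W(U_s\Phi)$ extends to an automorphism of $\A(O)$. This is the case if $K$ is the modular Hamiltonian of a state or weight. Then \eqref{II} holds, and every component of $\partial\Sigma$ is a round sphere in a spacelike hyperplane. For the canonical stress-energy tensor, $V=c=0$, the supposition never holds.
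\end{theorem}
\begin{proof}
The automorphism makes $\mu_0(U_s\cdot,U_s\cdot)$ and $\mu_0$ quasi-equivalent on $\T(\Sigma)$. By Theorem \ref{AY}, $\mathfrak b_s$ is Hilbert--Schmidt, so Proposition \ref{umb} applies.

The rest is classical geometry. Write ${\rm II}(Y,Y)=|Y|^2h$ on a component of $\partial\Sigma$. Let $x$ be the position vector, and take the Lorentz product positive on spacelike vectors. Since $d-1\geq2$, the Codazzi equation shows that $h$ is parallel in the normal bundle. Hence $\langle h,h\rangle$ is constant and $dh=-\langle h,h\rangle dx$.

Suppose that $\langle h,h\rangle=0$. Then $h$ is a constant vector. The Laplacian of $x$ on the compact component is $(d-1)h$, so integration gives $h=0$. Then $x$ is harmonic, hence constant, which is absurd. In particular $V=c=0$ is impossible.

So $\langle h,h\rangle\neq0$. Both $x_0=x+h/\langle h,h\rangle$ and the normal line orthogonal to $h$ are constant. The component is therefore open and closed in the quadric $\langle x-x_0,x-x_0\rangle=1/\langle h,h\rangle$ of a non-degenerate hyperplane. Compactness forces the hyperplane to be spacelike.
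\end{proof}

No state is assumed quasi-free in this theorem. Adding decoupled fields does not help either, since the flow would restrict to the algebra of the scalar field. The obstruction also persists on curved backgrounds, which are the setting of \cite{JSS}. There, adapted coordinates are taken to be Riemann normal coordinates.

\begin{theorem}\label{curved}
Consider the Klein--Gordon field on a four-dimensional globally hyperbolic spacetime. Define $\A(O)$ by the GNS representation of the restriction of a quasi-free Hadamard state to the Weyl algebra of $\T(\Sigma)$. If the flow of a local Hamiltonian extends to automorphisms of $\A(O)$, then \eqref{II} holds. Thus $\partial\Sigma$ is totally umbilic, and it is totally geodesic if $V=c=0$.
\end{theorem}
\begin{proof}
Let $\mu_0$ be the Hadamard covariance. Flatness entered Section \ref{obs} only through the bound $\mu_0\lesssim\|\cdot\|^2_{\mathcal S}$, the limit of $\mu^\l$, and \eqref{inv}. The bound holds because Hadamard covariances induce the topology of $H^{1/2}\oplus H^{-1/2}$ on data supported in a fixed compact set \cite{V}.

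Near $p$, the two-point function has the form \cite{KW}
\[
w(x,x')=\mathsf u(x,x')\,w^*(\mathsf z)+\mathsf v(x,x')\log\langle\mathsf z,\mathsf z\rangle+\mathsf r(x,x')\ ,
\]
with the usual boundary value prescription. Here $w^*$ is the flat massless two-point function, $\mathsf u=1+O(|x-x'|^2)$ and $\mathsf v$ are smooth, and $\mathsf r$ is continuous. The vector $\mathsf z$ is $\exp_x^{-1}x'$, written in the orthonormal frame that is parallel along geodesics from $p$. In normal coordinates, $\e^{-1}\mathsf z(\e y,\e y')=y'-y+O(\e^2)$ with all derivatives. Taking this quantity as integration variable in place of $y'$, we get
\[
\e^2w(\e y,\e y')=w^*(y'-y)+O(\e^2|\log\e|)
\]
as distributions, uniformly in $p$.

The rescaled metric and field equation differ from the flat massless ones by $O(\e^2)$. The same is then true of $A_0^\l$, and of the spacetime test functions representing given Cauchy data. Hence $\mu^\l$ and $A_0^\l$ differ by $o(\e)$ from the corresponding Minkowski objects for the same coordinate surface, uniformly on bounded sets of test functions. So $\mu^\l\to\mu^*$, and \eqref{inv} holds up to $o(\e)$. This suffices for Lemma \ref{scal}, and the remaining steps are unchanged.
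\end{proof}

We turn to existence, in Minkowski spacetime.

\begin{theorem}\label{exist}
Let $K$ be a static, stable local Hamiltonian. If $d\le2$, then $K$ is the modular Hamiltonian of a faithful normal state $\psi$ on $\A(O)$. If $d=3$, this is so if and only if \eqref{cond} holds.

In both cases, $\psi$ can be chosen quasi-free and such that, for every wave $\Phi$, localised in $O$ or not,
\[
S(\psi\circ{\rm Ad}\,W(\Phi)^*\,\|\,\psi)=\int_B\Big(\beta\,T_{00}+\frac12V\Phi^2\Big)dx\ ,
\]
where $T_{00}$ is the classical energy density of $\Phi$.
\end{theorem}
\begin{proof}
The necessity of \eqref{cond} follows from Theorem \ref{AY} and Proposition \ref{umb}. Conversely, Propositions \ref{qe} and \ref{H1}$(a)$ give an isomorphism $\A(O)\to R(H_1)$ that maps $W(\Psi)$ to $W([\Psi]_1)$. Let $\psi$ be the pull-back of the Fock vacuum. It is faithful and normal, and it satisfies \eqref{mod}.

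For any wave $\Phi$, the functional $\sigma(\cdot,\Phi)$ on $\T(B)$ is continuous for $\mu_0$, hence for $\mu_1$. So it equals $\Im([\,\cdot\,]_1,k)$ for some $k\in\H_1$. By the Weyl relations, the isomorphism carries ${\rm Ad}\,W(\Phi)$ to ${\rm Ad}\,W(k)$. The entropy formula now follows from \eqref{coh} and Proposition \ref{H1}$(b)$.
\end{proof}

For $d\le2$ and $m>0$ we may take $V=0$. Thus the conjecture holds as stated in these dimensions whenever $\Sigma$ lies in a hyperplane and $\xi$ is normal to it. In four dimensions we obtain a characterisation, valid for every mass.

\begin{corollary}
Let $d=3$, and suppose that $\Sigma$ lies in a hyperplane or that $\partial\Sigma$ is connected. Then some local Hamiltonian, on some Cauchy surface of $O$, is the modular Hamiltonian of a faithful normal state if and only if every component of $\partial\Sigma$ is a round sphere.
\end{corollary}
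\begin{proof}
All these Cauchy surfaces have the same boundary, so necessity is Theorem \ref{nogo}. If $\partial\Sigma$ is a single round sphere, then $O$ is a double cone. So for the converse we may assume that $\Sigma=B\subset\RR^3$.

Near a boundary sphere of centre $x_0$ and radius $R$, put $\beta=\pm\pi(R^2-|x-x_0|^2)/R$, with the sign that makes $\beta$ positive in $B$. Put $V=\pm2\pi/R$ on that sphere. Then \eqref{cond} holds. Extend $\beta$ to a positive function on $B$. Extend $V$ so that $V=1$ outside a collar of width $\delta$, with a bound independent of $\delta$. By \eqref{Hardy}, the integral of $|f|^2$ over the collar is $\lesssim\delta^{1/2}\int_B\beta(|\nabla f|^2+|f|^2)$. Hence $K$ is stable for small $\delta$, and Theorem \ref{exist} applies.
\end{proof}

\section{Outlook}
The crossed product of $\A(O)$ by a modular group exists for every region. What fails in four dimensions is the identification of that group with the flow of \eqref{JSS}. A derivation from gravitational constraints for general regions thus needs a generator outside the class \eqref{K}. For static, stable Hamiltonians, Theorem \ref{exist} shows that the difficulty lies entirely at the entangling surface.

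We have not determined which non-static Hamiltonians are modular when $d\le3$, nor found sufficient conditions when $d\geq4$ beyond the massless double cone \cite{LM}. It would also be interesting to know whether the umbilic condition is necessary for interacting fields.

\end{document}
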